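\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\bz}{\bar z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Exponentially many minimal immersions]
{Exponentially Many Minimal Immersions with Prescribed Data in Hyperbolic Three-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
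We count minimal immersions of a closed surface of genus $g\ge2$ into hyperbolic three-manifolds, with given conformal structure $\sigma$ and second fundamental form $\re(t\alpha)$. Two were known to exist for small $t>0$. We prove that there are at least $\binom{3g-2}{g-2}+g-1$ for every $\sigma$ and every $\alpha\neq0$, and at least $\frac12\binom{4g-4}{2g-3}$ for almost every $\alpha$. The range of $t\|\alpha\|$ depends only on $\sigma$. We also describe how these immersions are distributed by total curvature and Morse index.
\end{abstract}

\maketitle

\section{Introduction}

A closed minimal surface in a hyperbolic three-manifold carries a conformal structure and a holomorphic quadratic differential. Uhlenbeck \cite{Uhl83} proposed to recover the surface, and the three-manifold near it, from these data. In this paper we show that the answer is very far from unique when the differential is small.

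Let $S$ be a closed oriented surface of genus $g\ge2$, let $\sigma$ be a conformal structure on $S$ with hyperbolic metric $g_\sigma|dz|^2$, and let $Q(\sigma)$ be the space of holomorphic quadratic differentials, with its $L^2$ norm $\|\cdot\|$. A minimal immersion has \emph{data} $(\sigma,\alpha)$ if it induces a metric $e^{2u}g_\sigma|dz|^2$ and its second fundamental form is $\re\alpha$. The ambient manifold need not be complete, and only its germ along $S$ is considered. Such immersions correspond bijectively \cite{Uhl83,Tau04} to solutions of the Gauss equation
\begin{equation}\label{ge}
\Delta u+1-e^{2u}-\frac{|\alpha|^2}{g_\sigma^2}e^{-2u}=0 .
\end{equation}

\begin{Def}
The total extrinsic curvature of a solution is
$\rho=\int_S|\alpha|^2g_\sigma^{-2}e^{-2u}\,dA_\sigma$. Its index and nullity are those of the stability operator
$L=-\Delta+2\big(e^{2u}-|\alpha|^2g_\sigma^{-2}e^{-2u}\big)$.
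\end{Def}

Along a ray $t\alpha$ with $\alpha\ne0$, Uhlenbeck found a branch of stable solutions. Huang and Lucia added a mountain pass solution, and Huang, Lucia and Tarantello determined the exact range of existence.

\medskip\noindent
{\bf Theorem} \cite{Uhl83,HL12,HLT21}. {\it There is $\tau_0=\tau_0(\sigma,\alpha)>0$ such that the number of minimal immersions with data $(\sigma,t\alpha)$ is at least two for $0<t<\tau_0$, one for $t=\tau_0$, and zero for $t>\tau_0$.}
\medskip

Huang and Lucia \cite{HL12} asked how many immersions there are. To our knowledge, no lower bound better than two has appeared. Let $n_1,\dots,n_r$ be the orders of the zeros of $\alpha$, and write $[x^m]$ for the coefficient of $x^m$. Put
\begin{equation}\label{dm}
d_m=[x^m]\;\frac{\prod_{j=1}^r(1+x+\dots+x^{n_j})}{(1-x)^{2g-1}}\quad(0\le m\le g-2),
\qquad N(\alpha)=\sum_{m=0}^{g-2}d_m,
\end{equation}
and set $d_{-1}=d_{g-1}=0$. Our main result is the following.

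\begin{theorem}\label{main}
For each $\sigma$ there is $\varepsilon=\varepsilon(\sigma)>0$ with the following properties.
\begin{enumerate}
\item[(i)] For every $\alpha\in Q(\sigma)$ and every $t$ with $0<t\|\alpha\|<\varepsilon$, there are at least $N(\alpha)+g-1$ minimal immersions with data $(\sigma,t\alpha)$. One always has $N(\alpha)\ge\binom{3g-2}{g-2}$, and $N(\alpha)=\frac14\binom{4g-4}{2g-3}$ if the zeros of $\alpha$ are simple.
\item[(ii)] For almost every $\alpha\in Q(\sigma)$ and every $t$ with $0<t\|\alpha\|<\varepsilon$, there are at least
\[
\frac12\binom{4g-4}{2g-3}
\]
minimal immersions with data $(\sigma,t\alpha)$.
\end{enumerate}
\end{theorem}

The bound in (ii) is $2,\,28,\,396,\,5720$ for $g=2,3,4,5$, and it grows like $16^g/\sqrt g$. Part (i) needs no genericity or nondegeneracy assumption, and it counts distinct solutions. The restriction to small $t$ is necessary (Remark \ref{fold}). We do not determine the exact number of solutions. In particular, we do not know whether the bound in (ii) is attained, or whether it holds for every $\alpha$ with simple zeros.

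Theorem \ref{main} follows from a finer statement, in which $t$ is absorbed into $\alpha$.

\begin{theorem}\label{levels}
There is $\varepsilon=\varepsilon(\sigma)>0$ such that the following holds for $0<\|\alpha\|<\varepsilon$. Each solution of \eqref{ge} satisfies $|\rho-4\pi m|<\pi$ for some $m\in\{0,\dots,g-1\}$, called its level. For each such $m$:
\begin{enumerate}
\item[(i)] if $m\le g-2$, every solution of level $m$ has $\mathrm{index}+\mathrm{nullity}\le2m$;
\item[(ii)] there are at least $d_m+\min(1,d_{m-1})$ solutions of level $m$;
\item[(iii)] if all solutions of level $m$ have nullity at most one, there are at least $d_m+d_{m-1}$ of them. If they are all nondegenerate, at least $d_m$ have index $2m$ and at least $d_{m-1}$ have index $2m-1$.
\end{enumerate}
\end{theorem}

By \cite[Theorem D]{HLT21}, a sequence of solutions that blows up along a ray has $\rho\to4\pi m$ with $1\le m\le g-1$. The mountain pass solutions studied there have $m=1$. Theorem \ref{levels} shows that every one of these values occurs, on every ray.

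We use the parametrization of minimal immersions by the dual space of $Q(\sigma)$. It is due to Gon\c{c}alves--Uhlenbeck \cite{GU07} and Huang--Lucia--Tarantello \cite{HLT23} and, through Higgs bundles, to Alessandrini--Li and Loftin--McIntosh (see \cite{LM19}). It turns \eqref{ge} into a critical point problem on $\C^{3g-3}$. We filter this space by $\rho$, and show that the sublevel sets retract onto the cones over the secant varieties of the bicanonical curve. The homology of these cones produces critical points in degrees $2m-1$ and $2m$. The index bound makes $2m$ the top possible degree, and in that degree even a degenerate critical point contributes at most one.

Several ingredients have earlier sources. The compactness argument and the Hermitian metric on variations are Hitchin's \cite{Hit87}, and plurisubharmonicity of a related energy is due to Toledo \cite{Tol12}. Secant varieties appear in the study of stable pairs and of the $\C^*$-action on Higgs bundles \cite{Tha94,Wil20}. Tarantello and Trapani \cite{TT24,TT25} related them to blow-up for the Donaldson functional, and Lemma \ref{secant} is a statement of that kind. The integers $d_m$ agree with the Leray--Schauder degrees of Chen and Lin \cite{CL15} for the mean field equation with weight $|\alpha|^2$, although we do not use this. Morse inequalities were used to obtain generic multiplicity for singular mean field equations in \cite{BDM11}.

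\subsection*{Plan of the paper}
Section 2 sets up the finite-dimensional problem and computes its derivatives. In \S3.1 we prove a transversality estimate, and in \S3.2 the index bound. The secant cones are introduced in \S3.3, and their homology is studied in \S3.4. The Morse inequalities are proved in \S3.5, and the solutions are counted in \S3.6.

\section{Preliminaries}

\subsection{The Donaldson functional}
Let $X=(S,\sigma)$, with canonical bundle $K$. We identify tensors with their coefficients in a coordinate $z=x+iy$, and integrate against $dx\,dy$ unless stated otherwise. With $e^{2v}=e^{2u}g_\sigma$, equation \eqref{ge} reads
\begin{equation}\label{gev}
4v_{z\bz}=e^{2v}+|\alpha|^2e^{-2v}.
\end{equation}
The maximum principle gives $u\le0$, and integration gives $\rho+\int e^{2v}=4\pi(g-1)$.

Let $V=Q(\sigma)^*$, with the dual norm $|\cdot|$. By Serre duality $V=H^1(X,K^{-1})$, where a Beltrami differential $\nu$ represents the functional $q\mapsto\int\nu q$. The \emph{class} of a solution $(u,\alpha)$ of \eqref{ge} is the element of $V$ represented by $\mu=\bar\alpha e^{-2v}$.

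\begin{theorem}[{\cite{GU07}, \cite[Theorem A]{HLT23}}]\label{param}
Each $\beta\in V$ is the class of exactly one solution $(u,\alpha)$ of \eqref{ge} with $\alpha\in Q(\sigma)$.
\end{theorem}

We write this solution as $(u_\beta,\Phi(\beta))$. The solutions with data $(\sigma,\alpha)$ thus correspond to the points of $\Phi^{-1}(\alpha)$. We have
\begin{equation}\label{circle}
\rho(\beta)=\beta(\Phi(\beta)),\qquad \Phi(e^{i\theta}\beta)=e^{-i\theta}\Phi(\beta).
\end{equation}
For $u\in H^1(S)$ put $\|q\|_u^2=\int|q|^2e^{-2v}$ and $I_0(u)=\int_S(|\nabla u|^2-2u+e^{2u})\,dA_\sigma\ge0$. Define
\[
G(u,\beta)=I_0(u)+\max_{q\in Q(\sigma)}\big\{2\re\beta(q)-\|q\|_u^2\big\}.
\]
This is the Donaldson functional of \cite{HLT23}, already minimized over the representatives of $\beta$. It is smooth on $H^1(S)\times V$. The maximum is attained at the $q$ for which $\bar qe^{-2v}$ represents $\beta$, and $\partial_uG=0$ is the Gauss equation for this $q$. So $u_\beta$ is the only critical point of $G(\cdot,\beta)$. Set
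\[
\Dcal(\beta)=G(u_\beta,\beta)\ge0,\qquad J_\alpha(\beta)=\Dcal(\beta)-2\re\beta(\alpha).
\]

\begin{lem}\label{reduce}
The maps $\Dcal$ and $\Phi$ are smooth, and $d\Dcal_\beta(b)=2\re b(\Phi(\beta))$. The critical set of $J_\alpha$ is $\Phi^{-1}(\alpha)$. Each critical point $\beta$ has the same index and nullity as $u_\beta$.
\end{lem}

\begin{proof}
Let $u=u_\beta$ and $\alpha=\Phi(\beta)$, and let $\Pi$ be the $\|\cdot\|_u$-orthogonal projection onto $Q(\sigma)$. Expanding $G$ to second order gives
\[
\tfrac12\partial_u^2G(f,f)=\int_SfLf\,dA_\sigma+4\|\Pi(f\alpha)\|_u^2 .
\]
H\"ormander's $L^2$ estimate with weight $2v$, together with \eqref{gev}, gives
\[
\|f\alpha\|_u^2-\|\Pi(f\alpha)\|_u^2\le\int\frac{|f_{\bz}|^2|\alpha|^2e^{-2v}}{2v_{z\bz}}\le\frac12\int_S|\nabla f|^2dA_\sigma .
\]
Hence $\partial_u^2G$ is positive definite, as is also shown in \cite{HLT23}. It is Fredholm of index zero, so $u_\beta$ is smooth in $\beta$ by the implicit function theorem and elliptic regularity. The formula for $d\Dcal$ follows, and with it the description of the critical set.

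At a critical point of $G(u,\beta)-2\re\beta(\alpha)$, both diagonal blocks of the Hessian are positive definite. The two Schur complements therefore have the same index and nullity. Eliminating $u$ gives the Hessian of $J_\alpha$. Eliminating $\beta$ gives the Hessian of $I_0(u)-\|\alpha\|_u^2$, which is $2L$.
\end{proof}

\subsection{The Higgs bundle of a solution}
Fix a square root $K^{1/2}$. Let $E$ be a rank two Hermitian bundle with a unit complex volume form $\wedge$. A section $s$ of $E\otimes K^{1/2}$ defines a Higgs field by $\phi e=\frac12(s\wedge e)s$. A \emph{pair} $(\nabla,s)$ consists of an $SU(2)$-connection and such a section, solving Hitchin's equations
\begin{equation}\label{hit}
\nabla_{\bz}s=0,\qquad[\nabla_z,\nabla_{\bz}]+[\phi,\phi^*]=0 .
\end{equation}
For a pair we put
\[
\alpha=2\,\nabla_zs\wedge s,\qquad e^v=|s|^2,\qquad \rho=4\pi(g-1)-\int|s|^4 .
\]
Where $s\neq0$, take the frame $e_1=s$, $e_2\perp e_1$, with $e_1\wedge e_2=1$. With $\mu=\bar\alpha e^{-2v}$ we have
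\begin{equation}\label{frame}
\nabla_{\bz}e_1=0,\quad\nabla_{\bz}e_2=\tfrac12\mu e_1,\quad
\nabla_ze_1=v_ze_1-\tfrac12\alpha e_2,\quad\nabla_ze_2=-v_ze_2 .
\end{equation}
Thus $\nabla_{\bz}=\partial_{\bz}+\mu\phi$ in this frame. Since $[\phi,\phi^*]s=\frac14e^{2v}s$, the second equation in \eqref{hit} is equivalent to \eqref{gev} together with $\alpha_{\bz}=0$. Conversely, \eqref{frame} turns the solution of class $\beta$ into a pair on $K^{-1/2}\oplus K^{1/2}$, with $s$ nowhere zero. We call the resulting holomorphic bundle $E_\beta$.

Limits of these pairs may have zeros. If $s\not\equiv0$ has zero divisor $D$, then $s$ spans a holomorphic line subbundle $\ell\cong K^{-1/2}(D)$. Let $\xi_0$ be the smooth endomorphism equal to $\frac12$ on $\ell$ and to $-\frac12$ on $\ell^\perp$. By \eqref{frame},
\begin{equation}\label{xi0}
\nabla_{\bz}\xi_0=-\mu\phi .
\end{equation}
So $\mu\phi$ and $|\alpha|^2e^{-2v}=4|\mu\phi|^2$ are smooth across $D$. Integrating \eqref{gev} off $D$ gives
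\begin{equation}\label{quant}
\rho=4\pi\deg D+\int|\alpha|^2e^{-2v}.
\end{equation}

\subsection{Variations}
Consider a pair with $s\not\equiv0$. A \emph{variation} $w=(a,\psi)$ consists of a $(0,1)$-form $a$ with values in the trace-free endomorphisms of $E$, and a section $\psi$ of $E\otimes K^{1/2}$. Let $\dot\phi$ be the derivative of $\phi$ in the direction $\psi$. Then $|\dot\phi|^2\ge\frac12|s|^2|\psi|^2$, so
\[
\langle w,w'\rangle=\int\tr\big(aa'^*+\dot\phi\,\dot\phi'^*\big)
\]
is a Hermitian inner product. The variations $(\nabla_{\bz}\xi,-\xi s)$, with $\xi$ smooth and trace-free, are called \emph{trivial}. They come from complex gauge transformations. A variation is \emph{harmonic} if it solves the elliptic system
\begin{equation}\label{harm}
\nabla_{\bz}\psi+as=0,\qquad\nabla_za+[\dot\phi,\phi^*]=0 .
\end{equation}
The second equation says that $w$ is orthogonal to all trivial variations.

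Now take the pair of class $\beta$, and let $b\in V$ be represented by $\nu$. By Hodge theory, there is a unique harmonic variation $w(b)$ that differs from $(\nu\phi,0)$ by a trivial one. The trace-free $\xi$ with $\xi s=0$ are exactly the endomorphisms $k\phi$ with $k$ a vector field. Hence $(\nu\phi,0)$ is trivial if and only if $\nu$ is $\bar\partial$-exact. So $b\mapsto w(b)$ is well defined, complex linear and injective.

Write $d\Phi_\beta=\Phi'+\Phi''$, with $\Phi'$ complex linear and $\Phi''$ antilinear.

\begin{lem}\label{deriv}
If $w(b)=(a,\psi)$, then
\begin{equation}\label{dPhi}
\Phi'b=2(\nabla_z\psi\wedge s+\nabla_zs\wedge\psi),\qquad
\Phi''b=2\,s\wedge a^*s=4\tr(\phi a^*).
\end{equation}
Consequently $\Hcal(b,c):=b(\Phi''c)=4\langle w(b),w(c)\rangle$ is a positive definite Hermitian form.
\end{lem}

\begin{proof}
Transport the pairs of class $\beta+\tau b$ to a fixed Hermitian bundle by diagonal isometries. The derivative of $(\nabla_{\bz},s)$ at $\tau=0$ is $(\dot\mu\phi,0)$ plus a trivial variation, and $\dot\mu$ represents $b$. Linearizing \eqref{hit} gives the first equation in \eqref{harm} and the Hermitian part of the second.

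Subtract from this derivative its real-orthogonal projection onto the trivial variations with $\xi$ skew-Hermitian. These come from unitary gauge transformations, which preserve \eqref{hit} and $\alpha$. The result also satisfies the skew-Hermitian part of the second equation, so it is $w(b)$. The derivative of $\nabla_z$ is $-a^*$, and differentiating $\alpha=2\nabla_zs\wedge s$ gives \eqref{dPhi}. Finally, $b(\Phi''c)=4\langle(\nu\phi,0),w(c)\rangle=4\langle w(b),w(c)\rangle$.
\end{proof}

Put $\chi(\beta)=\Phi''\beta\in Q(\sigma)$. Differentiating \eqref{circle}, and using that $\rho$ is real, we obtain
\begin{equation}\label{drho}
d\rho(b)=2\re b(\chi),\qquad\Phi(\beta)=\Phi''\beta-\Phi'\beta .
\end{equation}
Moreover, for $\beta\ne0$,
\begin{equation}\label{radial}
0<\tfrac12d\rho(\beta)=4\|w(\beta)\|^2\le4\|(\mu\phi,0)\|^2=\rho(\beta)<4\pi(g-1).
\end{equation}
So $\rho$ increases strictly along rays. Since $r\frac{d}{dr}\Dcal(r\beta)=2\rho(r\beta)$, the function $\Dcal$ is proper and has logarithmic growth.

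\section{Proof of main theorems}

\subsection{Compactness and transversality}
Conformal factors can blow up, but the associated pairs do not.

\begin{lem}\label{compact}
Every sequence in $V$ has a subsequence whose pairs converge smoothly to a pair, after unitary gauge transformations. Suppose the limit has $s\not\equiv0$, and let $w_n$ be harmonic variations of the $n$-th pair with bounded norms. Then a subsequence of $w_n$ converges smoothly to a harmonic variation of the limit.
\end{lem}

\begin{proof}
Since $u\le0$, the sections and the curvatures are uniformly bounded with respect to $g_\sigma$. Uhlenbeck's compactness theorem \cite{Uhl82}, and elliptic regularity for \eqref{hit} in Coulomb gauge, give the first claim, as in \cite{Hit87}.

By ellipticity of \eqref{harm}, the second claim holds once $\psi_n$ is bounded in $L^2$. If it is not, divide $w_n$ by $\|\psi_n\|_{L^2}$ and pass to a limit. The limit has $\psi\not\equiv0$ and $\dot\phi=0$. This is impossible, since $s$ has finitely many zeros.
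\end{proof}

The next estimate contains the quantization of $\rho$. It also allows us to treat each level separately.

\begin{pro}\label{trans}
For each compact set $\Lambda\subset\R\setminus4\pi\Z$ there is $c>0$ such that
\[
\|\theta\Phi(\beta)+(1-\theta)\chi(\beta)\|\ge c\qquad\text{whenever }\rho(\beta)\in\Lambda,\ 0\le\theta\le1 .
\]
\end{pro}

\begin{proof}
Suppose the left side tends to zero along $(\theta_n,\beta_n)$. We may assume that $\theta_n\to\theta$ and that the pairs converge. The limit has $\rho\notin4\pi\Z$. Hence $s\not\equiv0$, and $\alpha\ne0$ by \eqref{quant}. By \eqref{radial} and Lemma \ref{compact}, we may assume that $w(\beta_n)$ converges to a harmonic variation $w=(a,\psi)$. If $w=0$, then \eqref{dPhi} and \eqref{drho} give $\Phi(\beta_n)\to0$, which is false. So $w\ne0$, and
\begin{equation}\label{limit}
\theta\alpha+4(1-\theta)\tr(\phi a^*)=0 .
\end{equation}

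By \eqref{xi0}, the variations $(\mu\phi,0)$ and $(0,-\frac12s)$ differ by a trivial one. This holds for each pair of the sequence and for the limit. Along the sequence it gives $\|w(\beta_n)\|^2=\langle(0,-\frac12s_n),w(\beta_n)\rangle$. In the limit we obtain
\[
\|w\|^2=\langle(0,-\tfrac12s),w\rangle=\langle(\mu\phi,0),w\rangle=\int\mu\tr(\phi a^*).
\]
Multiplying \eqref{limit} by $\mu$ and integrating now gives
$\theta\int|\alpha|^2e^{-2v}+4(1-\theta)\|w\|^2=0$, a contradiction.
\end{proof}

\subsection{The index bound}

\begin{pro}\label{index}
There is $\varepsilon_1>0$ with the following property. If $\|\Phi(\beta)\|<\varepsilon_1$ and $|\rho(\beta)-4\pi m|\le\pi$, where $0\le m\le g-2$, then $u_\beta$ has $\mathrm{index}+\mathrm{nullity}\le2m$.
\end{pro}

\begin{proof}
Let $A=(\Phi'')^{-1}\Phi'$, an antilinear operator on $V$. By Lemmas \ref{reduce} and \ref{deriv}, the Hessian of $\Dcal$ is $(b,c)\mapsto2\re\Hcal(b,c+Ac)$. So $A$ is self-adjoint for $\re\Hcal$, and multiplication by $i$ exchanges its eigenspaces for $\lambda$ and $-\lambda$. Let $W$ be the sum of the eigenspaces with $|\lambda|\ge1$. It is a complex subspace, and $\dim_\C W$ equals index plus nullity. For $b\in W$, the vector $b'=(A|_W)^{-1}b$ satisfies
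\[
\Phi''b=\Phi'b',\qquad\|w(b')\|\le\|w(b)\| .
\]

Suppose the proposition fails for some $m$, along a sequence with $\Phi(\beta_n)\to0$. Pass to a limit pair. It has $\alpha=0$ and $s\not\equiv0$, and its zero divisor $D$ has degree $m$ by \eqref{quant}. Choose $2m+1$ orthonormal vectors $b$ in each $W$, and apply Lemma \ref{compact} to $w(b)$ and $w(b')$. We obtain $2m+1$ linearly independent harmonic variations of the limit. For each of them, say $w=(a,\psi)$, there is a harmonic variation $w'=(a',\psi')$ with
\begin{equation}\label{match}
s\wedge a^*s=\nabla_z\psi'\wedge s+\nabla_zs\wedge\psi' .
\end{equation}

Since $\alpha=0$, the splitting $E=\ell\oplus\ell^\perp$ is parallel. We write endomorphisms as matrices for this splitting, so that $\phi$ has only a $(1,2)$ entry. Given a harmonic variation $(a,\psi)$, let $\xi$ be the trace-free endomorphism on $X\setminus D$ determined by
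\[
\psi=-\xi s,\qquad\xi_{12}=0 .
\]
By \eqref{harm}, $\nabla_{\bz}\xi$ and $a$ have the same first column. So in a holomorphic frame near $D$, each of $\xi_{11}$ and $\xi_{21}$ is the sum of a smooth function and a meromorphic function with poles bounded by $D$. Their polar parts depend complex linearly on $(a,\psi)$ and lie in a space of dimension $2m$.

We claim that \eqref{match} forces $a_{12}=0$. Let $\xi'$ correspond to $w'$. As $\xi'$ is trace-free, the right side of \eqref{match} is $s\wedge(\nabla_z\xi')s$. Thus
\[
(a^*)_{21}=\nabla_z\xi'_{21}\quad\text{on }X\setminus D.
\]
A pole of $\xi'_{21}$ would make the right side unbounded, so $\xi'_{21}$ is smooth on $X$. The $(1,2)$ entry of $[\dot\phi,\phi^*]$ vanishes. Hence \eqref{harm} gives $\nabla_za_{12}=0$, that is, $\nabla_{\bz}(a^*)_{21}=0$. Integrating by parts, we get $\int|(a^*)_{21}|^2=0$, which proves the claim.

We now have a complex space of dimension $2m+1$ of harmonic variations with $a_{12}=0$. It contains some $w\neq0$ whose polar parts vanish, so that its $\xi$ is smooth. The trace-free matrix $a-\nabla_{\bz}\xi$ has zero first column and zero $(1,2)$ entry, so it vanishes. Thus $w$ is both trivial and harmonic, and hence $w=0$. This is a contradiction.
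\end{proof}

\subsection{Total curvature and secant cones}
For an effective divisor $D$, let $\langle D\rangle\subset V$ be the annihilator of $H^0(K^2(-D))$. By Riemann--Roch, $\dim\langle D\rangle=\deg D$ when $\deg D\le2g-3$. For $0\le m\le g-2$ put
\[
\Sigma_m=\bigcup_{\deg D=m}\langle D\rangle .
\]
These are nested closed algebraic cones, with $\Sigma_0=\{0\}$. We also set $\Sigma_{-1}=\emptyset$ and $\Sigma_{g-1}=V$.

\begin{lem}\label{secant}
Let $0\le m\le g-2$. Then $\rho\le4\pi m$ on $\Sigma_m$. Conversely, if $\sup_{r>0}\rho(r\beta)<4\pi(m+1)$, then $\beta\in\Sigma_m$.
\end{lem}

\begin{proof}
Let $P\ne0$ be a holomorphic section of $\mathcal O(D)$. By \eqref{frame}, the map $P:K^{-1/2}\to K^{-1/2}(D)$ extends to a holomorphic map $E_\beta\to K^{-1/2}(D)$ if and only if $P\mu$ is $\bar\partial$-exact. By Serre duality, this means that $\beta\in\langle\dv P\rangle$.

If $\beta\in\Sigma_m$, the kernel of such an extension is a line subbundle $M\subset E_\beta$ of degree at least $g-1-m$. The eigenvalues of $[\nabla_z,\nabla_{\bz}]$ are $\pm\frac14e^{2v}$. The Chern--Weil formula therefore gives $\pi\deg M\le\frac14\int e^{2v}$, and so $\rho\le4\pi m$.

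For the converse, choose $r_n\to\infty$ such that the pairs of class $r_n\beta$ converge. The limit has $s\not\equiv0$, and its zero divisor $D$ has degree at most $m$ by \eqref{quant}. There are holomorphic isomorphisms $\gamma_n:E_\beta\to E_{r_n\beta}$ with $\gamma_n\phi=r_n\phi_n\gamma_n$. Indeed, compose $\mathrm{diag}(r_n^{1/2},r_n^{-1/2})$ with the unipotent map that changes the representative of $r_n\beta$.

Normalize $\gamma_n$ in $L^2$. By elliptic estimates, a subsequence converges to a holomorphic map $\gamma\ne0$ with $\phi_\infty\gamma=0$. So $\gamma$ maps $E_\beta$ into $\ell\cong K^{-1/2}(D)$. It cannot factor through the quotient $K^{1/2}$, since $\deg\ell<0$. Its restriction to $K^{-1/2}$ is therefore a nonzero section $P$ of $\mathcal O(D)$, and $\beta\in\langle\dv P\rangle\subset\Sigma_m$.
\end{proof}

\begin{pro}\label{retract}
Let $0\le m\le g-2$ and $4\pi m<\bar\rho<4\pi(m+1)$. There is a strong deformation retraction of $\{\rho\le\bar\rho\}$ onto $\Sigma_m$ that moves all points by a uniformly bounded distance.
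\end{pro}

\begin{proof}
Let $\delta(\beta)=\inf\{\lambda>0:\rho(\beta/\lambda)\le\bar\rho\}$. By \eqref{radial} and Lemma \ref{secant}, this function is continuous and homogeneous of degree one. It vanishes exactly on $\Sigma_m$, it is smooth elsewhere, and $\{\delta\le1\}=\{\rho\le\bar\rho\}$.

At a point $\beta$ with $\delta(\beta)=1$ we have $d\delta=d\rho/d\rho(\beta)$. Proposition \ref{trans} with $\theta=0$, together with \eqref{drho} and \eqref{radial}, gives $|\nabla\delta|\ge c/(4\pi(g-1))$ there. By homogeneity this holds on all of $V\setminus\Sigma_m$.

The flow of $-\nabla\delta/|\nabla\delta|^2$ therefore has bounded speed, and it decreases $\delta$ at unit rate. For $0\le\tau<1$, move $\beta$ along this flow for time $\tau\delta(\beta)$. The speed bound shows that this homotopy extends continuously to $\tau=1$ and, by the identity, to $\Sigma_m$. It also bounds the displacement on $\{\delta\le1\}$.
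\end{proof}

\subsection{Homology of the secant cones}
Fix $\alpha\ne0$. For any space equipped with a map to $V$, a superscript $+$ denotes the part where $\re\beta(\alpha)\ge1$. Coefficients are rational. In the next proof we use Alexander--Spanier cohomology, for which strong excision and the Vietoris--Begle theorem hold \cite[Chapter 6]{Spa66}. It agrees with singular cohomology on semialgebraic pairs.

\begin{pro}\label{homology}
For $0\le m\le g-2$, the group $H_k(\Sigma_m,\Sigma_m^+)$ vanishes unless $k\in\{2m,2m+1\}$, and $\dim H_{2m}(\Sigma_m,\Sigma_m^+)\ge d_m$.
\end{pro}

\begin{proof}
For $k\le m$, let $\Vcal_k\to\Sym^kX$ be the vector bundle with fibre $\langle D\rangle$ over $D$. The function $\beta\mapsto\beta(\alpha)$ vanishes on $\langle D\rangle$ exactly when $D\le\dv\alpha$. Such divisors form a finite set $Z_k$, of cardinality
\[
z_k=[x^k]\prod_j(1+x+\dots+x^{n_j}).
\]
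Over the complement of $Z_k$, the set $\Vcal_k^+$ is a bundle of half-spaces. Hence
\begin{equation}\label{Vk}
H^*(\Vcal_k,\Vcal_k^+)\cong H^*(\Sym^kX,\Sym^kX\setminus Z_k)\cong\Q^{z_k},\quad\text{in degree }2k .
\end{equation}

We next resolve $\Sigma_m$ by a map with contractible fibres, in the spirit of \cite{Vas92}. Let $\hat X$ be the topological cone with base $X$. For $\mathbf D\in\Sym^m\hat X$, let $\mathbf D_0$ be the part of $\mathbf D$ lying in the base. Define
\[
Y_j=\{(\mathbf D,\beta)\in\Sym^m\hat X\times V:\ \deg\mathbf D_0\ge m-j,\ \beta\in\langle\mathbf D_0\rangle\}.
\]
Then $Y_j$ is the union, over $i\le j$, of the images of the proper maps
\[
p_i:\Vcal_{m-i}\times\Sym^i\hat X\to\Sym^m\hat X\times V,\qquad((D,\beta),\mathbf E)\mapsto(D+\mathbf E,\beta).
\]
In particular $Y_j$ is closed, and the projection $Y_m\to\Sigma_m$ is proper.

If $D$ and $D'$ have degree at most $g-2$, then $\langle D\rangle+\langle D'\rangle=\langle\max(D,D')\rangle$. Counting dimensions gives $\langle D\rangle\cap\langle D'\rangle=\langle\min(D,D')\rangle$. So each $\beta\in\Sigma_m$ has a least divisor $D_\beta$ of degree at most $m$ with $\beta\in\langle D_\beta\rangle$. The fibre of $Y_m$ over $\beta$ is $\Sym^{m-\deg D_\beta}\hat X$, which is contractible. By the Vietoris--Begle theorem, $H^*(\Sigma_m,\Sigma_m^+)\cong H^*(Y_m,Y_m^+)$.

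Let $\partial_j\subset\Sym^j\hat X$ consist of the configurations that meet the base. The map $p_j$ sends $\Vcal_{m-j}\times\partial_j$ into $Y_{j-1}$, and sends its complement bijectively onto $Y_j\setminus Y_{j-1}$. Strong excision and the K\"unneth formula give
\begin{equation}\label{graded}
H^*(Y_j,Y_{j-1}\cup Y_j^+)\cong H^*(\Vcal_{m-j},\Vcal_{m-j}^+)\otimes H^*(\Sym^j\hat X,\partial_j).
\end{equation}
The last factor is the space of invariants of the symmetric group in $H^*(\hat X,X)^{\otimes j}$, that is, the graded symmetric power. Now $H^*(\hat X,X)$ is $\Q^{2g}$ in degree two and $\Q$ in degree three. The class of odd degree can occur at most once. So the last factor lies in degrees $2j$ and $2j+1$, and its Euler characteristic is $[x^j](1-x)^{1-2g}$.

By \eqref{Vk}, each group \eqref{graded} lies in degrees $2m$ and $2m+1$. By the exact sequences of the filtration, so does $H^*(Y_m,Y_m^+)$. Moreover
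\[
\dim H^{2m}-\dim H^{2m+1}=\sum_{j=0}^mz_{m-j}\,[x^j](1-x)^{1-2g}=d_m.\qedhere
\]
\end{proof}

Put $\Gamma_m=\Sigma_{m-1}\cup\Sigma_m^+$. Since $H_*(V,V^+)=0$, Proposition \ref{homology} also holds for $m=g-1$. By excision, $H_*(\Gamma_m,\Sigma_m^+)\cong H_*(\Sigma_{m-1},\Sigma_{m-1}^+)$. The exact sequence of the triple $(\Sigma_m,\Gamma_m,\Sigma_m^+)$ then gives an injection of $H_{2m}(\Sigma_m,\Sigma_m^+)$ into $H_{2m}(\Sigma_m,\Gamma_m)$. It also gives a surjection of $H_{2m-1}(\Sigma_m,\Gamma_m)$ onto $H_{2m-2}(\Sigma_{m-1},\Sigma_{m-1}^+)$. Hence, for $0\le m\le g-1$,
\begin{equation}\label{model}
\dim H_{2m}(\Sigma_m,\Gamma_m)\ge d_m,\qquad\dim H_{2m-1}(\Sigma_m,\Gamma_m)\ge d_{m-1}.
\end{equation}

\subsection{Morse inequalities at each level}
Let $c$ be the constant of Proposition \ref{trans} for
\[
\Lambda=\{\rho\in[0,4\pi(g-1)]:\ \operatorname{dist}(\rho,4\pi\Z)\ge\pi\},
\]
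and set $\varepsilon=\min(c/2,\varepsilon_1)$. This number depends only on $\sigma$. From now on $0<\|\alpha\|<\varepsilon$. Proposition \ref{trans} with $\theta=1$ shows that every solution has a level.

For an isolated critical point $\beta$ of $J_\alpha$, let $C_k(\beta)=H_k(\mathcal S,\mathcal S\setminus\{\beta\})$ be its critical groups, where $\mathcal S=\{J_\alpha\le J_\alpha(\beta)\}$.

\begin{pro}\label{morse}
Let $0\le m\le g-1$, and suppose that the critical points of level $m$ are isolated. Summing over them, we have
\[
\sum_\beta\dim C_{2m}(\beta)\ge d_m,\qquad\sum_\beta\dim C_{2m-1}(\beta)\ge d_{m-1}.
\]
\end{pro}

\begin{proof}
\emph{Step 1: isolating the level.} Choose a smooth nondecreasing function $\kappa$ on $(-2\pi,2\pi)$ that vanishes on $[-\pi,\pi]$ and tends to $\pm\infty$ at $\pm2\pi$. On $\Omega=\{|\rho-4\pi m|<2\pi\}$ put
\[
F=J_\alpha+\kappa(\rho-4\pi m).
\]
By \eqref{drho}, $dF(b)=2\re b(\Phi+\kappa'\chi-\alpha)$. Since $\kappa'\ge0$, Proposition \ref{trans} gives $|dF|\ge c$ wherever $|\rho-4\pi m|\ge\pi$. So the critical points of $F$ are exactly the solutions of level $m$, and $F=J_\alpha$ near them. Their critical values are $\Dcal-2\rho\ge-8\pi(g-1)$.

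Suppose that $F(\beta_n)$ is bounded and $(1+|\beta_n|)\,|dF_{\beta_n}|\to0$. For large $n$ we have $F=J_\alpha$ near $\beta_n$, so
\[
2\rho(\beta_n)-2\re\beta_n(\alpha)=dF_{\beta_n}(\beta_n)\to0.
\]
Thus $\re\beta_n(\alpha)$ is bounded, and so is $\Dcal(\beta_n)$. As $\Dcal$ is proper, a subsequence converges in $\Omega$. In other words, $F$ satisfies the Palais--Smale condition for the complete metric $(1+|\beta|^2)^{-1}|d\beta|^2$ on $V$. The preimage under $F$ of a compact interval is closed in $V$, hence complete. The Morse inequalities \cite[Chapter 8]{MW89} therefore apply. For $T>8\pi(g-1)$ they give
\begin{equation}\label{mi}
\sum_\beta\dim C_k(\beta)\ge\dim H_k(\Omega,\{F\le-T\}).
\end{equation}
Extend $F$ continuously to $U=\{\rho<4\pi m+2\pi\}$ by the value $-\infty$, and put $B=\{\beta\in U:F\le-T\}$. By excision, the group in \eqref{mi} is $H_k(U,B)$.

\emph{Step 2: a map to the secant cone.} We construct a homotopy $R_\tau:U\to\Sigma_m$, $0\le\tau\le1$, with the following properties for some constant $M$:
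\begin{enumerate}
\item[(a)] $|R_\tau\beta-\beta|\le M$;
\item[(b)] $R_0$ fixes $\Sigma_m$ pointwise, and each $R_\tau$ fixes $\Sigma_{m-1}$ pointwise;
\item[(c)] $R_1$ maps $\{\rho\le4\pi m-\pi\}$ into $\Sigma_{m-1}$.
\end{enumerate}
If $m\ge1$, let $\eta_\tau$ be the deformation of $\{\rho\le4\pi m-\pi/2\}$ onto $\Sigma_{m-1}$ given by Proposition \ref{retract}. Take a continuous function $\zeta:\R\to[0,1]$ equal to $1$ below $4\pi m-\pi$ and to $0$ above $4\pi m-\pi/2$. Put $h_\tau(\beta)=\eta_{\tau\zeta(\rho(\beta))}(\beta)$, extended to $U$ by the identity. If $m=0$, let $h_\tau$ be the identity. Now let $R_\tau$ be $h_\tau$ followed by the retraction of $\{\rho\le4\pi m+2\pi\}$ onto $\Sigma_m$. For $m=g-1$ this last retraction is the identity of $V$.

Let $\beta\in B$. If $\rho(\beta)\le4\pi m-\pi$, then $R_1\beta\in\Sigma_{m-1}$. Otherwise $J_\alpha(\beta)\le F(\beta)\le-T$, so $\re\beta(\alpha)\ge T/2$. Fix $T$ so large that $T/2-M\|\alpha\|\ge1$ as well. By (a), $R_1$ is then a map of pairs $(U,B)\to(\Sigma_m,\Gamma_m)$.

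\emph{Step 3: surjectivity in homology.} Let $y$ be a relative singular cycle of $(\Sigma_m,\Gamma_m)$, and let $ry$ be its image under multiplication by $r\geq1$. Scaling shows that $ry$ is homologous to $y$. By Lemma \ref{secant}, we have $\Sigma_m\subset U$, $F\le J_\alpha$ on $\Sigma_m$, and $F=-\infty$ on $\Sigma_{m-1}$. For $\beta$ in a compact subset of $\Sigma_m^+$,
\[
J_\alpha(r\beta)\le C+8\pi(g-1)\log r-2r.
\]
So for large $r$, the chain $ry$ is a relative cycle of $(U,B)$. By (a) and (b), the homotopy $R_\tau$ keeps its boundary in $\Gamma_m$ when $r$ is large. Hence $R_1(ry)$ is homologous to $y$ in $(\Sigma_m,\Gamma_m)$.

Thus $H_k(U,B)\to H_k(\Sigma_m,\Gamma_m)$ is onto. The proposition follows from \eqref{mi} and \eqref{model}.
\end{proof}

\subsection{Counting the solutions}
We use a standard consequence of the shifting theorem \cite[Chapter 8]{MW89}. If an isolated critical point has index $i$ and nullity $n$, then $C_k=0$ unless $i\le k\le i+n$. If moreover $C_i\ne0$ or $C_{i+n}\ne0$, then $\sum_k\dim C_k=1$.

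\begin{proof}[Proof of Theorem \ref{levels}]
Levels were shown to exist in \S3.5, and (i) is Proposition \ref{index}. If there are infinitely many solutions of level $m$, the lower bounds on their total number are trivial. So we may assume that they are isolated, as they are in the nondegenerate case. Proposition \ref{morse} then applies.

Let $m\le g-2$. By (i), a critical point with $C_{2m}\neq0$ has $i+n=2m$. So its $C_{2m}$ is one-dimensional, and its other critical groups vanish. There are therefore at least $d_m$ distinct such points. For $1\le m\le g-1$ there is also a point with $C_{2m-1}\ne0$, and it is not among those just counted. This proves (ii).

If $n\le1$, then $\sum_k\dim C_k\le1$. If $n=0$, the only nonzero group is $C_i$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{levels}(ii) to $t\alpha$ and sum over $m$. This gives $N(\alpha)+g-1$ solutions. By \eqref{dm},
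\[
N(\alpha)=[x^{g-2}]\,(1-x)^{-2g}\prod_j(1+x+\dots+x^{n_j})\ge[x^{g-2}]\,(1-x)^{-2g-1}=\binom{3g-2}{g-2},
\]
because the coefficients of the product are at least one up to degree $4g-4$. If the zeros are simple, put $n=g-1$ and substitute $y=x/(1-x)^2$ in the residue formula for the coefficient. This gives
\[
N(\alpha)=[x^{n-1}]\frac{(1+x)^{4n}}{(1-x)^{2n+2}}=[y^{n-1}](1+4y)^{2n-\frac12}=\frac14\binom{4n}{2n-1},
\]
which completes the proof of (i).

For (ii), apply Sard's theorem to the smooth map $[\Phi]:V\setminus\{0\}\to\mathbb P(Q(\sigma))$. For almost every $\alpha$, the point $[\alpha]$ is a regular value. By Bertini's theorem, almost every $\alpha$ also has simple zeros. Fix such an $\alpha$, and suppose $\Phi(\beta)=t\alpha$ with $t>0$. The image of $d\Phi_\beta$ together with $\C\alpha$ spans $Q(\sigma)$ over $\R$. By \eqref{circle}, this image contains $i\alpha$. So $d\Phi_\beta$ has real corank at most one, and $u_\beta$ has nullity at most one. This holds for all $t>0$ at once. Summing Theorem \ref{levels}(iii) over $m$ gives $2N(\alpha)=\frac12\binom{4g-4}{2g-3}$ solutions.
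\end{proof}

\begin{rem}\label{fold}
No bound larger than two holds on the whole interval $(0,\tau_0)$. By \cite[Theorems A and D]{HLT21}, all solutions converge as $t\to\tau_0$ to the unique solution at $\tau_0$. There the kernel of $L$ is spanned by a positive function. The nonlinearity is strictly convex in $u$ and increasing in $t$, so the solution curve has a nondegenerate fold. Hence there are exactly two solutions for $t$ slightly below $\tau_0$.
\end{rem}

\begin{rem}
The bound $d_m+d_{m-1}$ is not always an equality. Let $g\ge3$, let $X$ be an unramified cyclic cover of degree $g-1$ of a surface of genus two, and let $\alpha$ be a small invariant differential. A solution of level one fixed by a subgroup of order $k\ge2$ would descend to a solution with $\rho\in[3\pi/k,5\pi/k]$. Proposition \ref{trans}, applied to the quotient, excludes this. So the deck group acts freely on level one, and it preserves critical groups. The proof of Theorem \ref{levels}(ii) then gives at least $d_1+g-1>d_1+d_0$ solutions of level one.
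\end{rem}

\end{document}
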